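# The polynomials in 't Hooft's resurgent problem: all-orders asymptotics, the exact domain of the sinusoid, and zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadhurst and Nemes showed that the polynomials $P_k(x)$ arising in a problem of 't Hooft are asymptotically sinusoidal for bounded real $x$. We prove an all-orders expansion whose error bound is uniform in the truncation index. It contains a second sinusoid, which shows that their stated error term is too small by a factor $\sqrt k$. We then determine the exact complex domain, of diameter proportional to $k$, on which the sinusoidal approximation holds, and we find the asymptotics outside it. This gives the limiting distribution of the zeros. About 60.4% of them are real.

## 1. Previous work and new results

Put
$$\phi(t)=e^t-t-1,\qquad \nu=k+\tfrac12,\qquad \rho=\sqrt{4+\pi^2},\qquad C=\tfrac\pi2-\tfrac12\arctan\tfrac\pi2 .$$
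With the branch $\sqrt{\phi(t)}\sim t/\sqrt2$ at $0$, define polynomials of degree $2k+1$ by
$$P_k(x)=\frac{\Gamma(\nu)}{\sqrt{2\pi}}\,I_k(x),\qquad I_k(x)=\frac1{2\pi i}\oint_{|t|=1}\frac{e^{(5/2-2x)t}}{1-e^{2t}}\,\frac{dt}{\phi(t)^{\nu}}. \tag{1}$$

Broadhurst and Nemes [BN] showed that optimal truncation of the large-$X$ expansion of $\operatorname{Li}_{-1/2}(-e^X)$ leaves a remainder asymptotic to
$$-\sqrt{8/(\pi X)}\,e^{-X}\sum_{k\ge0} P_k(x)X^{-k},$$
where $x$ is the fractional part of $X/2$. Their main theorem states that, for bounded real $x$,
$$P_k(x)=\frac{\Gamma(\nu)}{\sqrt{2\pi}\,\rho^{\nu}}\sin(2\nu C-2\pi x)+O\!\left(\frac{\Gamma(k)}{(2\pi)^k}\right). \tag{2}$$
They suggest that the error has a complete expansion, but do not derive one. I know of no stronger result on $P_k$.

Late-term expansions go back to Dingle [D], Berry and Howls [BH], and Boyd [Bo]. Nemes [N] proved expansions similar in form to (3) below for a different family of polynomials, with fixed truncation index and argument $o(k^{1/6})$. Linearly scaled asymptotics and zeros were studied by Boyer and Goh [BG] for Appell polynomials, and by Štampach [S] for Bernoulli polynomials of the second kind. These results do not cover $P_k$.

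### Bounded $x$

**Theorem 1.** For $x$ in a compact set $K\subset\mathbb C$ and all integers $0\le N<k$,
$$\begin{aligned}P_k(x)={}&\frac{\Gamma(\nu)}{\sqrt{2\pi}}\left[\frac{\sin(2\nu C-2\pi x)}{\rho^{\nu}}+\frac{\cos(4\pi x-\frac\pi2\nu)}{2(2\pi)^{\nu}}\right]\\&+\frac1\pi\sum_{j=0}^{N-1}P_j(x)\frac{\Gamma(k-j)}{(2\pi)^{k-j}}\sin\!\left(4\pi x-\tfrac\pi2(k-j)\right)+O_K\!\left(\frac{\Gamma(N+\frac12)\Gamma(k-N)}{\rho^N(2\pi)^{k-N}}\right).\end{aligned}\tag{3}$$
The implied constant is independent of both $k$ and $N$. For $N=\lfloor \rho k/(\rho+2\pi)\rfloor$, the error is $O_K\big(\Gamma(k)(2\pi+\rho)^{-k}\big)$.

Relative to the leading amplitude, the exponential rate of the error thus improves from about $0.593^k$ to about $0.372^k$.

**A correction to (2).** Take $N=0$. For real $x$, the cosine in (3) has modulus at least $1/\sqrt2$ for one of any two consecutive values of $k$. So the error term in (2) is false for every real $x$, and the sharp order is $\Gamma(k+\frac12)(2\pi)^{-k}$. The leading term of (2) is correct.

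The discrepancy appears to come from a factor $e^{-2\pi i(z+\alpha)}$ missing before $T_{z+\alpha}(\beta ze^{-\pi i})$ in [BN, §5]. As an illustration, $P_2(0)=-433/24192$ differs from the first sinusoid by about $-0.00191$, and the second sinusoid is about $-0.00189$.

### The complex plane

Rescale by
$$x=\tfrac54-\tfrac12\nu\lambda,\qquad p_k(\lambda)=I_k(x).$$
Let $\Lambda=\phi'/\phi$. Let $\tau=\tau(\lambda)$ be the solution of $\Lambda(\tau)=\lambda$ with $\tau\sim2/\lambda$ at infinity, continued analytically. On $(0,1)$ we use its boundary value from below. Put
$$V(\lambda)=\operatorname{Re}(\lambda\tau)-\log|\phi(\tau)|,\qquad V_0(\lambda)=\pi|\operatorname{Im}\lambda|-\log\rho,\qquad \eta_0=2\pi/\rho^2 .$$

For $0\le\eta\le\eta_0$, follow the line $\lambda=\xi-i\eta$ inwards from $\xi=\pm\infty$. Let $\xi_\pm(\eta)$ be the first value of $\xi$ at which $V=V_0$. We show in §4 that these values exist and that
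$$\mathcal L=\{\xi\pm i\eta:\ 0\le\eta<\eta_0,\ \xi_-(\eta)<\xi<\xi_+(\eta)\}$$
is a Jordan domain, a lens with vertices $2/(2\pm\pi i)$. The numbers $\lambda_\pm=\xi_\pm(0)$ satisfy $\lambda_-<0<\lambda_+<1$, and $\tau$ is analytic on
$$\Omega=\mathbb C\setminus(\overline{\mathcal L}\cup[\lambda_+,1]).$$
Finally, with $\sqrt{-\Lambda'(t)}\sim\sqrt2/t$ at $0$, put
$$q_k(\lambda)=\frac{e^{\nu\lambda\tau}\,\phi(\tau)^{-\nu}}{(1-e^{2\tau})\sqrt{-2\pi\nu\Lambda'(\tau)}} .$$

**Theorem 2.** As $k\to\infty$, the following hold uniformly on compact subsets of the stated sets.

- **(a)** On $\mathcal L$, with $\varepsilon>0$ depending on the compact subset,
$$p_k(\lambda)=\rho^{-\nu}\left[\sin(2\nu C-2\pi x)+O\big(e^{2\pi|\operatorname{Im}x|-\varepsilon k}\big)\right].$$
- **(b)** On $\Omega$, $\ p_k=q_k\,(1+O(1/k))$.
- **(c)** On $(\lambda_+,1)$, $\ p_k=2\operatorname{Re}q_k+O(|q_k|/k)$.

Estimate (a) holds on no larger open set, and on no real open interval larger than $(\lambda_-,\lambda_+)$.

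**Theorem 3.** The normalized zero-counting measures of $p_k$ converge weakly to a probability measure $\sigma$ on $\partial\mathcal L\cup[\lambda_-,1]$. It is symmetric under conjugation, and its density with respect to arc length is
$$\frac12\ \text{ on }(\lambda_-,\lambda_+),\qquad \frac{\operatorname{Im}\tau}{2\pi}\ \text{ on }(\lambda_+,1),\qquad \frac{|\tau-\pi i|}{4\pi}\ \text{ on the lower half of }\partial\mathcal L .$$
The number of real zeros of $P_k$, with or without multiplicity, is $\kappa k+o(k)$, where
$$\kappa=\lambda_+-\lambda_-+\frac1\pi\int_{\lambda_+}^1\operatorname{Im}\tau(\lambda)\,d\lambda .$$

Numerically, $\lambda_-\approx-0.0903$, $\lambda_+\approx0.6089$ and $\kappa\approx1.209$. So on the real line the sinusoid is valid for $x/k$ between about $-0.304$ and $0.045$, and no further. These decimals are not used in the proofs. We do not give transition formulas on $\partial\mathcal L$ or at $\lambda=1$.

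## 2. Proof of Theorem 1

We use the classical Helmholtz map. The function $z+e^z$ maps $|\operatorname{Im}z|<\pi$ conformally onto the plane slit along $(-\infty,-1]\pm\pi i$. Substituting $t=z+\pi i$ gives the following.

> **(H)** The function $\phi$ maps $S=\{0<\operatorname{Im}t<2\pi\}$ conformally onto the plane slit along $[0,\infty)$ and $[0,\infty)-2\pi i$. The sides of the slits that face each other correspond to $\operatorname{Re}t<0$.

**Change of variable.** Let $\chi$ be the inverse map. Cut the disc $|\zeta|<4\pi$ along $[0,4\pi)$ and $[-2\pi i,-4\pi i)$. On the cut disc, consider the function equal to $2\pi i+\chi(\zeta+2\pi i)$ when $\operatorname{Re}\zeta>0$ and $\operatorname{Im}\zeta<-2\pi$, and equal to $\chi(\zeta)$ elsewhere. By (H), the two expressions join analytically.

Put $\zeta=w^2$ with $0<\arg w<\pi$, and reflect in the real axis. This gives an analytic solution $T(w)\sim\sqrt2\,w$ of $\phi(T)=w^2$ on the disc $|w|^2<4\pi$, slit along $\arg w=\pm3\pi/4$, $|w|^2\ge2\pi$. The only multiples of $\pi i$ in its image are $0$ and $\pm\pi i$. (The points $\pm3\pi i$ are excluded because $\operatorname{Re}\phi(3\pi i)<0$.)

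Set
$$G(w)=\frac{e^{(5/2-2x)T(w)}}{1-e^{2T(w)}}\,T'(w)=-\frac1{2w}+O(1).$$
By (1), $I_k$ is the coefficient of $w^{2k}$ in $G$. So the even part of $G$ is $B(w^2)$, where $B(\zeta)=\sum_{j\ge0} I_j\zeta^j$. The function $B$ is meromorphic in $|\zeta|<2\pi$. Its only poles are simple and lie at $-2\pm\pi i$.

**The contour.** Expand the contour in the $w$-plane to $|w|^2=12$, with a keyhole around each slit. The circular arcs contribute $O(12^{-k})$. Since $\phi(\pm\pi i)=\rho e^{\pm i(2\pi-2C)}$ on our branch, the poles $t=\pm\pi i$ contribute
$$\rho^{-\nu}\cos\big(\pi(\tfrac52-2x)-\nu(2\pi-2C)\big)=\rho^{-\nu}\sin(2\nu C-2\pi x). \tag{4}$$

Put $b=\sqrt{12-2\pi}$, so that $\rho<b^2<6$. In the $t$-plane the upper keyhole is
$$t=2\pi i+T(e^{3\pi i/4}v),\qquad -b\le v\le b,$$
with a small clockwise half-turn around the pole $t=2\pi i$. Along it, $\phi=e^{3\pi i/2}(2\pi+v^2)$.

As the half-turn shrinks, it gives half a residue, and the odd part of $G$ cancels in the principal value. The upper keyhole therefore contributes
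$$\frac{e^{-i(4\pi x-\pi\nu/2)}}{4(2\pi)^\nu}-\frac{e^{-i(4\pi x-\pi k/2)}}{2\pi i}\int_{-b}^b\frac{B(-iv^2)}{(2\pi+v^2)^\nu}\,dv. \tag{5}$$
The lower keyhole gives the same expression with $i$ replaced by $-i$ and $x$ unchanged.

**Uniform truncation.** Let $B_N(\zeta)=\sum_{j<N}I_j\zeta^j$. Split $B$ into its two polar parts and a function analytic in $|\zeta|<2\pi$, and apply Cauchy's estimate to the latter on $|\zeta|=6$. The poles have modulus $\rho$ and lie off the imaginary axis. Hence $I_j=O(\rho^{-j})$ and, uniformly in $N$ and $x\in K$,
$$(B-B_N)(\pm iv^2)=O\big((v^2/\rho)^N\big)\quad(|v|\le b).$$
Since $b^2>\rho$, summing a geometric series also gives
$$B_N(\pm iv^2)=O\big((v^2/\rho)^N\big)\quad(|v|\ge b).$$

So in (5) we may replace $B$ by $B_N$ and $[-b,b]$ by $\mathbb R$, at a cost $O(E)$, where
$$E=\int_{\mathbb R}(v^2/\rho)^N(2\pi+v^2)^{-\nu}\,dv\ \ge\ (b-\sqrt\rho)\,12^{-\nu}.$$
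The lower bound shows that $O(E)$ also absorbs the circular arcs. Now (3) follows from
$$\int_{\mathbb R}\frac{v^{2j}\,dv}{(2\pi+v^2)^\nu}=\frac{\Gamma(j+\frac12)\Gamma(k-j)}{\Gamma(\nu)(2\pi)^{k-j}}\qquad(0\le j<k).$$
Stirling's formula gives the last assertion of the theorem. ∎

## 3. A domain containing the relevant saddle

The saddle equation $\Lambda(t)=\lambda$ generally has infinitely many solutions. The main difficulty in Theorem 2 is to decide which saddles and poles contribute. We construct a domain on which $\Lambda$ is injective and whose boundary acts as a barrier.

Write $t=s+iy$ and $f(t)=(e^t-1)/t$. Then $\phi=t(f-1)$ and $\Lambda=f/(f-1)$. On $S$, let $\ell=\log f$ be the branch that is real on $\mathbb R$, and let $\theta=\operatorname{Im}\ell$. We have
$$\ell'(t)=\frac12+\frac12\coth\frac t2-\frac1t=\frac12+\sum_{n\ge1}\left(\frac1{t-2\pi in}+\frac1{t+2\pi in}\right).$$
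Thus $\theta_y=\operatorname{Re}\ell'>0$ for $s\ge0$. Throughout $S$,
$$\theta_s=\frac{y}{s^2+y^2}-\frac{\sin y}{2(\cosh s-\cos y)}>0,$$
because $2(\cosh s-\cos y)\ge s^2+4\sin^2(y/2)$ and $4\sin^2(y/2)>y\sin y$. So along each horizontal line in $S$, the function $\theta$ increases from $0$ to $y$. It equals $y/2$ at $s=0$.

It follows that $\gamma=\{t\in S:\theta=\pi\}$ is the graph of a decreasing analytic bijection $Y:(0,\infty)\to(\pi,2\pi)$. Since $\ell'\ne0$, the function $f$ decreases along $\gamma$ from $0$ to $-\infty$. Hence $\Lambda$ increases along $\gamma$ from $0$ to $1$.

Extend $Y$ by $Y(s)=2\pi+\frac25\min(1,-s)$ for $-13\le s\le0$, and set
$$\mathcal T=\{s+iy:\ s>-13,\ |y|<Y(s)\}.$$
The upper half of $\partial\mathcal T$ consists of $\gamma$ and the polygonal arc $\beta$ with successive vertices
$$2\pi i,\qquad -1+(2\pi+\tfrac25)i,\qquad -13+(2\pi+\tfrac25)i,\qquad -13.$$

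**Lemma 4.** The function $\Lambda$ is injective on $\mathcal T\cup\gamma$ and has no critical point there. It satisfies $\operatorname{Im}\Lambda<0$ on $\mathcal T^+=\mathcal T\cap\{y>0\}$. The only zero of $\phi$ in $\overline{\mathcal T}$ is $0$.

*Proof.* We claim that on $\mathcal T^+\cup(\beta\setminus\{2\pi i,-13\})$,
$$0<\theta<\pi,\qquad 0<y-\theta<2\pi. \tag{6}$$
For $y<2\pi$ this was shown above. Otherwise $t=-r+i(2\pi+\delta)$, with $0<r\le13$ and $0\le\delta\le\frac25\min(1,r)$. Then
$$|t|^2\operatorname{Im}f=y(1-e^{-r}\cos\delta)-re^{-r}\sin\delta\ \ge\ y(1-e^{-r}-re^{-r})>0,$$
$$|t|^2\operatorname{Im}(e^{-t}f)=e^r\big[y(\cos\delta-e^{-r})-r\sin\delta\big]>0 .$$
For $r\le1$, the last inequality follows from $\cos\delta-e^{-r}\ge r/2$. For $1\le r\le13$, it follows from $2\pi(0.92-e^{-r})>0.4r$, which by concavity need only be checked at the endpoints. So neither $\theta$ nor $y-\theta$ meets $\pi\mathbb Z$ in this region, and (6) holds by continuity.

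Injectivity now follows from the usual reduction to a Lambert-type equation. By (6), $t-\ell(t)\in S$ for $t\in\mathcal T^+$, and
$$\phi(t-\ell)=1/f+\ell-1 .$$
By (6), $f$ determines $\ell$. By (H), it then determines $t-\ell$, and hence $t$.

So $f$ maps $\mathcal T^+$ injectively into the upper half-plane, and its mirror image injectively into the lower half-plane. It is positive and increasing on $\mathbb R$, and negative and injective on $\gamma$. Finally, (6) shows that $f\ne1$ on $\partial\mathcal T$. All the assertions follow. ∎

Define
$$h(t)=\log\rho-\log|\phi(t)|+\operatorname{Re}\big[(t-\pi i)\Lambda(t)\big].$$

**Lemma 5.** On $\beta$ we have $h<0$ and $|\Lambda|\le1/\pi<\eta_0$.

*Proof.* On $\beta$ we have $|\phi|\ge2\pi$ and $|\phi'|\le2$, which bounds $\Lambda$. Write
$$\phi=\phi_1-i\phi_2,\qquad M=|\phi|^2,\qquad Q=\operatorname{Re}\big[e^t(1+\pi i-t)\bar\phi\big],$$
with $\phi_1,\phi_2$ real. The identity $(t-\pi i)\phi'=\phi+1+\pi i-e^t(1+\pi i-t)$ gives
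$$h=1+\log\frac{\rho}{|\phi|}+\frac{\phi_1-\pi\phi_2-Q}{M}. \tag{7}$$

On the vertical side of $\beta$, we have $\phi_1>11.9$ and $\phi_2\ge0$. Hence
$$h\le1+\log(\rho/11.9)+1/11.9+2e^{-13}<0 .$$

On the other two sides, write $t=-r+i(2\pi+\delta)$. Then $\phi_2\ge2\pi+\delta(1-e^{-r})$. Apply $\log z\le z-1$ with $z=e^{3/2}\rho^2/M$ in (7), and use $\frac12e^{3/2}\rho^2+1-3\pi^2<2.5$. This gives
$$Mh\le\tfrac12e^{3/2}\rho^2+\left(\phi_1-\tfrac14\phi_1^2\right)-\tfrac14\phi_2^2-\pi\phi_2-Q<2.5-2\pi\delta(1-e^{-r})-Q .$$
Moreover,
$$\begin{aligned}Q&=e^{-2r}(1+r)+e^{-r}\big[(r^2-1+y(y-\pi))\cos\delta-(2y-\pi+\pi r)\sin\delta\big]\\&\ge e^{-r}\big[0.92(r^2+18.7)-0.4(10.3+\pi r)\big]>10e^{-r}.\end{aligned}$$
If $r\le1$, then $Q>2.5$. If $r\ge1$, then $2\pi\delta=0.8\pi>2.5$, so $2\pi\delta(1-e^{-r})+Q>2.5$. In both cases $h<0$. ∎

**Lemma 6.** On $(0,2\pi)$, the function
$$m(y)=\partial_y\log|\phi(iy)|=-\operatorname{Im}\Lambda(iy)$$
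is strictly decreasing, and $m(\pi)=\eta_0$. Also $h(iy)\le0$, with equality only at $y=\pi$.

*Proof.* From $1/\Lambda(iy)=1-\frac y2\cot\frac y2+\frac{iy}2$ we get
$$\frac1{m(y)}=\frac y2\left[1+\left(\frac2y-\cot\frac y2\right)^2\right],$$
which is strictly increasing. So $g(y)=\log|\phi(iy)|$ is strictly concave. Since $h(iy)=g(\pi)-g(y)-(\pi-y)g'(y)$, the last assertion follows. ∎

## 4. The lens

From now on, $\tau$ is the inverse of $\Lambda|_{\mathcal T\cup\gamma}$, defined on $W=\Lambda(\mathcal T\cup\gamma)\cap\mathbb C$. The next lemma shows that this agrees with the description in §1. By symmetry we take $\lambda=\xi-i\eta$ with $\eta\ge0$.

Put $F(\lambda)=\lambda\tau-\log\phi(\tau)$. Then $F'=\tau$ and $V=\operatorname{Re}F$, so
$$H:=V-V_0=h(\tau),\qquad \partial_\xi H=\operatorname{Re}\tau. \tag{8}$$
Since $\lambda-1=\tau/\phi(\tau)$, we have $\operatorname{Re}\tau\to+\infty$ and $V\to0$ as $\lambda\to1$. We set $V(1)=0$.

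**Lemma 7.** The half-plane $\eta\ge\eta_0$ lies in $W$. There are continuous functions $\xi_\pm$ on $[0,\eta_0]$ with the following properties.

1. On $[0,\eta_0)$ they are analytic and $\xi_-<\xi_+$. Also $\xi_\pm(\eta_0)=4/\rho^2$ and $\xi_-(0)<0<\xi_+(0)<1$.
2. If $\xi\notin(\xi_-(\eta),\xi_+(\eta))$ and $\lambda\ne1$, then $\lambda\in W$ and $H\ge0$. Equality holds exactly when $\xi=\xi_\pm(\eta)$.
3. If $\xi_-(\eta)<\xi<\xi_+(\eta)$ and $\lambda\in W$, then $H<0$.

*Proof.* Fix $\eta>0$ and vary $\xi$. The point $\tau$ can leave $\mathcal T^+$ only through $\beta$, because $\Lambda$ is real on the rest of the boundary and tends to $1$ at infinity. Lemma 5 therefore gives the first assertion.

Call $\lambda\in W$ a *left point* if $\operatorname{Re}\tau<0$ and $H\ge0$. Define *right points* in the same way, with $\operatorname{Re}\tau>0$. At infinity, $\tau\sim2/\lambda$ and $V=2\log|\lambda|+O(1)$. So on each horizontal line, all points far to the left are left points, and all points far to the right are right points.

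Move leftwards from a left point. By (8), $H$ increases. By Lemmas 5 and 6, $\tau$ can then reach neither $\beta$ nor the imaginary axis. So the left points form a half-line, with $H>0$ in its interior. Let $\xi_-(\eta)$ be its endpoint, and define $\xi_+(\eta)$ likewise using right points. Both endpoints lie in $W$, since $h<0$ on $\beta$.

Suppose $0<\eta<\eta_0$. By Lemma 6, $\operatorname{Re}\tau\ne0$ wherever $H\ge0$. So each endpoint is itself a left or right point, and $H=0$ there by maximality. This proves 2, 3 and $\xi_-<\xi_+$. The implicit function theorem and (8) give analyticity.

Suppose $\eta=\eta_0$. Then $\operatorname{Re}\tau$ vanishes only at $\Lambda(\pi i)=(4-2\pi i)/\rho^2$, where $H=0$. All other points of the line are left or right points with $H>0$. These are open conditions, so $\xi_\pm$ are continuous at $\eta_0$.

Finally suppose $\eta=0$. As $\tau$ goes from $0$ to $-13$, $H$ decreases strictly from $+\infty$ to $h(-13)<0$. On $(0,\infty)$, $H$ is a strictly increasing function of $\lambda$, with $H(0+)=h(2\pi i)<0$ and $H(1)=\log\rho>0$. This gives $\xi_\pm(0)$, and the implicit function theorem applies at both points. ∎

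## 5. Proof of Theorem 2

Fix $\lambda=\xi-i\eta\ne1$ with $\eta\ge0$. We have
$$p_k(\lambda)=\frac1{2\pi i}\oint\frac{e^{\nu\lambda t}\phi(t)^{-\nu}}{1-e^{2t}}\,dt .$$
The numerator has modulus $e^{-\nu u(t)}$, where
$$u(t)=\log|\phi(t)|-\xi s-\eta y .$$
The derivative of $u$ in the direction $v$ is $\operatorname{Re}[(\Lambda(t)-\lambda)v]$. A *saddle* is a solution of $\Lambda(t)=\lambda$.

### 5.1 A maximal sublevel domain

Let $D_c$ be the component of $\{u<c\}$ containing $0$. Call $c$ *admissible* if $\overline{D_c}$ is a compact subset of $\mathcal T$ containing no saddle. All sufficiently negative $c$ are admissible. Large $c$ are not, since then $[-13,0]\subset D_c$. Let $c^*$ be the supremum of the admissible values, and put
$$D=D_{c^*}=\bigcup_{c<c^*}D_c\subset\mathcal T .$$

The set $D$ is bounded. Indeed, for $c<c^*$, the number $\Lambda(t_c)-\lambda$ is real and positive at a rightmost point $t_c$ of $\overline{D_c}$. If $\operatorname{Re}t_c\to\infty$, then $\Lambda(t_c)\to1$, so $\lambda$ is real and less than $1$. But then $c=u(t_c)\to\infty$, a contradiction.

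By maximality, $\partial D$ contains a saddle or a point of $\partial\mathcal T$. We need three further facts.

- **Folding.** If $t\in\overline D$ and $\operatorname{Im}t<0$, then $\bar t\in\overline D$. This holds because reflecting the lower parts of a path upwards does not increase $u$.

- **Local filling.** If $t\in\overline D$ is not a saddle, then $D$ contains all points near $t$ at which $u<c^*$, by the implicit function theorem. Consequently, if $t\in\partial D$ and $t+\epsilon v\notin\mathcal T$ for all small $\epsilon>0$, then
$$\operatorname{Re}[(\Lambda(t)-\lambda)v]\ge0. \tag{9}$$
This inequality is trivially true at a saddle.

- **Conformality.** The function $\sqrt{\phi(t)}\,e^{-\lambda t/2}$ maps $D$ properly onto a disc and has a single, simple zero. It is therefore conformal on $D$. In particular, $\partial D_c$ is a Jordan curve for $c<c^*$.

**Lemma 8.**

1. If $\eta\le\eta_0$ and $u(\pi i)<c^*$, then $\pi i\in D$.
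2. If $\partial D$ meets $\beta$, then $\eta<\eta_0$ and $\pi i\in D$.
3. If $\partial D$ misses $\beta$, then $\lambda\in W$, $\tau\in\partial D$, $\overline D\subset\mathcal T\cup\{\tau,\bar\tau\}$, and $u(\pi i)-c^*=H(\lambda)$.
4. If $\eta\ge\eta_0$ and $\lambda\ne\Lambda(\pi i)$, then $\pi i\notin\overline D$.

*Proof.* 1. By Lemma 6, $u(iy)$ increases on $0<y\le\pi$.

2. Let $t\in\partial D\cap\beta$. By the shape of $\beta$, (9) applies with both $v=i$ and $v=t-\pi i$. The first choice gives $\eta\le-\operatorname{Im}\Lambda(t)<\eta_0$. The second gives
$$u(\pi i)-c^*=\log\rho-\log|\phi(t)|+\operatorname{Re}[\lambda(t-\pi i)]\le h(t)<0 .$$
Now apply part 1.

3. Suppose $t\in\partial D\cap\gamma$. Then (9) holds for all $v$ near $i$, while at $v=i$ its left side is $-\eta\le0$. So this linear function of $v$ vanishes identically, and $t$ is a saddle. In particular $\lambda\in(0,1)$.

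By folding, $\partial D$ can therefore meet $\partial\mathcal T$ only at saddles on $\gamma\cup\bar\gamma$. So $\partial D$ contains a saddle in every case. By Lemma 4 this is $\tau$, except that for $\lambda\in(0,1)$ both $\tau$ and $\bar\tau$ occur, by symmetry. Finally, $u(\pi i)-u(\tau)=h(\tau)$.

4. Otherwise let $t$ be the highest point of $\overline D\cap[\pi i,2\pi i]$. By part 2, $t\ne2\pi i$. By Lemma 6, $t$ is not a saddle, and $u$ strictly decreases upwards along the segment. Local filling puts the points just above $t$ in $D$, a contradiction. ∎

### 5.2 Two local estimates

**Case A: $\pi i\in D$.** Choose $c\in(u(\pi i),c^*)$ with $c\ne u(-\pi i)$, and move the contour to $\partial D_c$. The new integral is $O(e^{-\nu c})$. This is exponentially smaller than $e^{-\nu u(\pi i)}=e^{\nu V_0(\lambda)}$.

We cross the pole $\pi i$, possibly the pole $-\pi i$, and no other. If we do not cross $-\pi i$, then $u(-\pi i)>u(\pi i)$, because for $\eta=0$ the domain $D_c$ is symmetric. The residue at $-\pi i$ is then exponentially smaller than that at $\pi i$. In either case (4) gives estimate (a). The same contour gives it uniformly in a complex neighbourhood of $\lambda$.

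**Case B: $\pi i\notin\overline D$.** By Lemma 8(2), part 3 of that lemma applies. By folding, the only pole in $\overline D$ is $0$. The saddles on $\partial D$ are simple, by Lemma 4.

Near each of these saddles, $\{u<c^*\}$ consists of two opposite sectors. By conformality, only one of them lies in $D$. So $\partial D$ is a Jordan curve, analytic except for right angles at the saddles.

Push $\partial D$ slightly outwards, keeping the saddles fixed, so that it passes through them along the paths of steepest ascent of $u$. No singularity is crossed. On the new contour, $u>c^*$ except at the saddles. For nearby values of $\lambda$, only small arcs around the saddles need adjusting.

The saddle-point method [O, Ch. 4, §7] now gives, uniformly in a complex neighbourhood of $\lambda$,
$$p_k=\pm q_k\,(1+O(1/k)) \tag{10}$$
when $\lambda\notin(0,1)$. The sign is independent of $k$ and constant on the neighbourhood. When $\lambda\in(0,1)$, we get the sum of two such terms, from the continuations of $\tau$ and $\bar\tau$.

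### 5.3 Which case occurs

Let $\lambda\in\mathcal L$. If $\partial D$ meets $\beta$, Case A holds by Lemma 8(2). Otherwise Lemmas 8(3) and 7(3) give $u(\pi i)<c^*$, and Case A holds by Lemma 8(1). This proves (a).

Now let $\lambda\notin\overline{\mathcal L}$. If $\eta\ge\eta_0$, Case B holds by Lemma 8(4). If $\eta<\eta_0$, then $H(\lambda)>0$, so Lemma 8(2) and (3) show that either Case A or Case B holds. We exclude Case A.

Consider the two connected sets
$$\{0<\eta\le\eta_0,\ \xi<\xi_-(\eta)\},\qquad\{0<\eta\le\eta_0,\ \xi>\xi_+(\eta)\}.$$
On both, $V>V_0$. Near any of their points, $\nu^{-1}\log|p_k|$ tends to $V_0$ in Case A and to $V$ in Case B. So the case is locally constant on each set. Case B holds at $\eta=\eta_0$, and hence throughout.

Case A cannot hold at a real point outside $\overline{\mathcal L}$ either, since it would give the limit $V_0$ at nearby non-real points.

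Thus (10) holds throughout the connected set $\Omega$, with a single sign. For $\lambda>1$, the contour crosses the positive real axis upwards at $\tau$, so the sign is $+$. This proves (b).

Just below $(\lambda_+,1)$, the term from $\tau$ exponentially dominates the term from $\bar\tau$. Comparison with (b) shows that its sign is $+$. Conjugation fixes the other sign, which proves (c).

It remains to prove maximality. Any open set not contained in $\mathcal L$ meets $\Omega$. As $\tau$ is nonconstant, it contains a non-real point of $\Omega$ where $V\ne V_0$. There (b) contradicts (a). On the real axis, $V>V_0$ outside $[\lambda_-,\lambda_+]$, so (b) or (c) contradicts (a) on every interval there. ∎

## 6. Proof of Theorem 3

Let $U=V_0$ on $\mathcal L$ and $U=V$ elsewhere. By §4, $U$ is continuous on $\mathbb C$.

The subharmonic functions $U_k=\nu^{-1}\log|p_k|$ are locally uniformly bounded above, by (1). By Theorem 2 they converge to $U$ on $\Omega\cup(\mathcal L\setminus\mathbb R)$, a set of full measure.

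A sequence of subharmonic functions on $\mathbb C$ that is locally uniformly bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [H, Thm. 4.1.9]. Applying this to every subsequence shows that $U_k\to U$ in $L^1_{\rm loc}$.

Since $\deg p_k=2\nu$, the normalized zero-counting measures satisfy
$$\sigma_k=\frac{\Delta U_k}{4\pi}\longrightarrow\sigma:=\frac{\Delta U}{4\pi}$$
as distributions. At infinity $U=2\log|\lambda|+O(1)$, so $\sigma$ has mass $1$ and the convergence is weak.

The function $U$ is harmonic off $\partial\mathcal L\cup[\lambda_-,1]$. Since $U$ is finite everywhere, $\sigma$ has no atoms. On each open arc, the density of $\Delta U$ is the jump in the normal derivative of $U$. As $F'=\tau$, this jump is:

- $2\pi$ on $(\lambda_-,\lambda_+)$;
- $2\operatorname{Im}\tau$ on $(\lambda_+,1)$;
- $|\tau-\pi i|$ on the lower half of $\partial\mathcal L$.

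This identifies $\sigma$, and shows that $\sigma(\mathbb R)=\kappa/2$.

Since $\mathbb R$ is closed, $\limsup\sigma_k(\mathbb R)\le\kappa/2$. So $P_k$ has at most $\kappa k+o(k)$ real zeros, counted with multiplicity.

For the lower bound we count sign changes. On a compact interval $J\subset(\lambda_-,\lambda_+)$, Theorem 2(a) gives at least $\nu|J|-O(1)$ of them. On a compact interval $J\subset(\lambda_+,1)$, Theorem 2(c) gives
$$\frac{p_k}{2|q_k|}=\cos\big(\nu\operatorname{Im}F(\lambda)+\alpha(\lambda)\big)+O(1/k),$$
where $\alpha$ is continuous and independent of $k$. This yields at least $\frac\nu\pi\int_J\operatorname{Im}\tau\,d\lambda-O(1)$ sign changes. Exhausting both open intervals gives at least $\kappa k-o(k)$ distinct real zeros. ∎

## References

[BH] M. V. Berry and C. J. Howls, Hyperasymptotics for integrals with saddles, *Proc. Roy. Soc. London A* **434** (1991), 657–675.

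[Bo] W. G. C. Boyd, Gamma function asymptotics by an extension of the method of steepest descents, *Proc. Roy. Soc. London A* **447** (1994), 609–630.

[BG] R. P. Boyer and W. M. Y. Goh, Appell polynomials and their zero attractors, arXiv:0809.1266.

[BN] D. Broadhurst and G. Nemes, Polynomials and asymptotic constants in a resurgent problem from 't Hooft, arXiv:2509.26297.

[D] R. B. Dingle, *Asymptotic Expansions: Their Derivation and Interpretation*, Academic Press, 1973.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[N] G. Nemes, Resurgence in the transition region: the incomplete gamma function, *SIGMA* **20** (2024), 026; arXiv:2401.16671.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[S] F. Štampach, Asymptotic behavior and zeros of the Bernoulli polynomials of the second kind, arXiv:2011.13808.
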